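\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Xx}{\mathbb{X}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\VV}{{\mathcal{V}}}
\newcommand{\defi}[1]{\emph{#1}}
\newcommand{\id}{\mathop{\mathrm{id}}\nolimits}
\newcommand{\Sing}{\mathop{\mathrm{Sing}}\nolimits}
\newcommand{\spe}{\mathrm{sp}}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[Families of complex polynomials of varying degree]{Topological triviality of families of complex polynomials of varying degree}
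\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a continuous family of complex polynomials in $n\neq 3$ variables, with isolated singularities in the affine space and at infinity, is topologically trivial if and only if the Euler characteristic of the general fibre and the number of atypical values are constant. This removes the constancy of the degree from a theorem of Bodin and Tib\u ar. The hypothesis at infinity is used only through the connectivity of the fibres. For arbitrary behaviour at infinity we give a necessary and sufficient homotopy criterion.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\Cc^n\to\Cc$ be a non-constant polynomial, $n\ge 2$. Outside a smallest finite set $\B\subset\Cc$ of \defi{atypical values}, $f$ is a locally trivial topological fibration, whose fibre is denoted by $G$. By a \defi{continuous family} $(f_s)_{s\in[0,1]}$ we mean a path in the space of polynomials of degree at most $d$, for some $d$. It is \defi{topologically trivial} if there are isotopies $\Phi_s$ of $\Cc^n$ and $\Psi_s$ of $\Cc$, starting at the identity, such that $f_s\circ\Phi_s=\Psi_s\circ f_0$. In that case $f_0$ and $f_1$ are topologically equivalent, and the numbers $\chi(G(s))$ and $\#\B(s)$ do not depend on $s$. \emph{When is the constancy of these two numbers sufficient?}

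Bodin and Tib\u ar \cite{BT} deduced from it the topological equivalence of $f_0$ and $f_1$, for $n\ne3$, under two more assumptions. The first is that $\deg f_s$ is constant. The second is that the projective closure of every fibre, as well as its section by the hyperplane at infinity, has isolated singularities. Neither assumption survives a polynomial change of coordinates. We drop the first, and we keep only a topological consequence of the second.

\begin{definition}\label{d:type}
A polynomial $f$ is of \defi{isolated type} if its critical set $\Sing f$ is finite, if $\tilde H_j(G;\mathbb Z)=0$ for $j\neq n-1$ and, in case $n\ge4$, if all its fibres are simply connected.
\end{definition}

This class contains that of \cite{BT}. It also contains the polynomials with isolated singularities at infinity in the wider senses of \cite{Br}, \cite{Pa} and \cite{ST}, and the tame polynomials (Proposition \ref{p:class}).

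\begin{theorem}\label{th:main}
Let $(f_s)_{s\in[0,1]}$ be a continuous family of polynomials of isolated type in $n\ne3$ variables, whose degree may vary with $s$. The family is topologically trivial if and only if $\chi(G(s))$ and $\#\B(s)$ are independent of $s$. One can then choose each $\Psi_s$ to be a diffeomorphism, and each $\Phi_s$ to be a diffeomorphism outside $\Sing f_0$.
\end{theorem}

Some hypothesis beyond the finiteness of $\Sing f_s$ is needed, even in constant degree (Example \ref{e:sharp}). Without one, the numerical criterion is replaced by the following result, from which Theorem \ref{th:main} will be derived. Its condition says that the atypical values form a braid and that no fibre receives new homotopy from infinity (Definition \ref{d:stable}).

\begin{theorem}\label{th:homot}
A continuous family of polynomials in $n\neq3$ variables with finite critical sets is topologically trivial if and only if it is homotopically stable.
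\end{theorem}

The model for such statements is the local $\mu$-constant theorem of L\^e and Ramanujam \cite{LR}, completed by Timourian \cite{Tim} and King \cite{Ki}. Among the early global versions is that of H\`a and Zaharia \cite{HZ}. Bodin proved topological equivalence without constant degree in two cases: when there is no critical value at infinity \cite{Bo}, and for Newton non-degenerate polynomials in two variables \cite{Bo2}. In the latter paper he singles out the degree as the one non-topological hypothesis of the global theorems, and he removes it by means of an automorphism of $\Cc^2$. The passage of critical points to infinity was studied by Siersma and Tib\u ar \cite{ST2}, mostly in constant degree.

When the degree jumps, the limit of the projective fibres contains the whole hyperplane at infinity. The local analysis at points at infinity carried out in \cite{BT} is then unavailable. Our proof stays in $\Cc^n$ and has three steps.

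\smallskip
\noindent
{\em Step 1}. We show that critical points do not escape to infinity (\S\ref{sec:rigid}). The periods of a vanishing cycle obey a maximum principle, and Runge's theorem would contradict it if the critical point were far away.

\smallskip
\noindent
{\em Step 2}. We show that triviality can be tested on one value at a time, with no uniformity in the value (\S\ref{sec:subm}). For a single value, the h-cobordism argument of \cite{LR} applies. This proves Theorem \ref{th:homot} (\S\ref{sec:homot}).

\smallskip
\noindent
{\em Step 3}. For polynomials of isolated type, we show that the two numbers control the homotopy of all fibres, including the atypical ones (\S\ref{sec:proof}).

\smallskip
We do not settle the case $n=3$. There we obtain the rigidity of the critical points, and topological triviality after adding the square of a new variable (Corollary \ref{c:three}).

\section{Definitions and notations}\label{sec:def}

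We set $m=n-1$, $X_t=f^{-1}(t)$ and $X_t(s)=f_s^{-1}(t)$. Homology has integer coefficients unless otherwise stated. We write $B_R$ for the closed ball of radius $R$ centred at $0$, and $S_R$ for its boundary. Let $X\subset\Cc^n$ be an algebraic hypersurface with isolated singularities. A radius $R$ is \defi{large} for $X$ if all spheres $S_{R'}$ with $R'\ge R$ avoid $\Sing X$ and are transversal to $X$. The large radii form a non-empty open half-line, and for each of them $X\setminus\mathring B_R\cong (X\cap S_R)\times[0,\infty)$.

Ehresmann's theorem applies to continuous families: one uses it over the space of all polynomials of degree at most $d$ and pulls back. A family of finite sets is a \defi{braid} if it is enumerated by continuous functions of $s$ which are pairwise distinct for each $s$.

\begin{definition}\label{d:stable}
A family with finite critical sets is \defi{homotopically stable} if $\B(s)$ is a braid and the following holds for every $\sigma\in[0,1]$. Let $c(s)$ be a continuous function, defined near $\sigma$, which belongs to $\B(s)$ either for all $s$ or for none. Let $R$ be large for $X_{c(\sigma)}(\sigma)$. Then, for all $s$ near $\sigma$, the inclusion
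\begin{equation}\label{eq:incl}
X_{c(s)}(s)\cap B_R\ \subset\ X_{c(s)}(s)
\end{equation}
is a homotopy equivalence.
\end{definition}

We shall often use the following classical fact, in which the ball may have any centre.

\begin{lemma}\label{l:morse}
Suppose that $\Sing X\subset\mathring B_R$ and that $S_R$ is transversal to $X$. Then $H_m(X\cap B_R)\to H_m(X)$ is injective with torsion-free cokernel.
\end{lemma}

\begin{proof}
A small perturbation of $\|x\|^2$ is a strictly plurisubharmonic Morse function on $X\setminus\mathring B_R$. Thus, up to homotopy, $X$ is obtained from $X\cap B_R$ by attaching cells of dimension at most $m$. The relative group $H_{m+1}$ is therefore zero and the relative group $H_m$ is free.
\end{proof}

\begin{remark}\label{r:crit}
Let $\Sing f$ be finite, let $q\in X_c$ be a critical point and let $D$ be a disk around $c$. For $t\ne c$ near $c$, the non-zero group $H_m$ of the Milnor fibre at $q$ injects into $H_m(X_t)$, by Lemma \ref{l:morse}. It maps to zero in $H_m(f^{-1}(D))$, since a Milnor tube is contractible. In particular critical values are atypical.
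\end{remark}

Suppose now that $\tilde H_j(G)=0$ for $j\ne m$. The group $H_m(G)$ is free, of rank $b=(-1)^m(\chi(G)-1)$. For $c\in\Cc$, let $D_c$ be an open disk containing $c$ and no other atypical value, and let $t_c\in D_c\setminus\{c\}$. Homotopy lifting and excision give the usual decomposition (see \cite{Br}, \cite{ST}):
\[
\tilde H_{j-1}(G)\cong H_j(\Cc^n,G)\cong\bigoplus_{c\in\B}H_j\big(f^{-1}(D_c),X_{t_c}\big).
\]
It follows that $\tilde H_j(f^{-1}(D_c))=0$ for $j\ne m$, and that there is a split exact sequence
\begin{equation}\label{eq:van}
0\to V_c\to H_m(X_{t_c})\to H_m\big(f^{-1}(D_c)\big)\to0,
\end{equation}
where $V_c=H_n(f^{-1}(D_c),X_{t_c})$. The ranks $\nu_c$ of the groups $V_c$ satisfy
\begin{equation}\label{eq:nu}
\sum_{c\in\B}\nu_c=b,\qquad \chi(X_c)=\chi\big(f^{-1}(D_c)\big)=\chi(G)+(-1)^n\nu_c .
\end{equation}

Let us compare Definition \ref{d:type} with the usual notions. Let $\Xx\subset\Pp^n\times\Cc$ be the closure of the graph of $f$ and let $\tau:\Xx\to\Cc$ be the projection. One has $\Sing\Xx=\Sigma\times\Cc$, with $\Sigma$ in the hyperplane at infinity. Assume that $\Sing f$ is finite. The condition of \cite{BT} implies the condition of \cite{Br} and \cite{Pa}, which is that $\Sigma$ is finite. This in turn implies the condition of \cite{ST}: for an algebraic Whitney stratification of $\Xx$ having $\Cc^n$ as a stratum, $\tau$ has finitely many stratified critical points. The next statement is essentially known, see \cite[\S4]{Ti}.

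\begin{proposition}\label{p:class}
Polynomials satisfying the condition of \cite{ST}, and tame polynomials, are of isolated type.
\end{proposition}

\begin{proof}
Every fibre of a tame polynomial is homotopy equivalent to a wedge of $m$-spheres \cite{Br}. Under the condition of \cite{ST}, the same is true of $G$ \cite[Theorem 3.1]{ST}. It remains to treat an arbitrary fibre $X_c$ under that condition, for $n\ge4$.

Consider the pairs formed by a non-critical point of a stratum $S$ and a hyperplane of $\Pp^n$ tangent at this point to the fibre of $\tau_{|S}$. They form a variety of dimension $n$, in which the pairs lying over $c$ have dimension at most $n-1$. Hence, for a generic hyperplane $H$, the polynomial $f_{|H}$ satisfies the condition of \cite{ST} and has no stratified critical point over $c$. So $X_c\cap H$ is its general fibre, a wedge of $(n-2)$-spheres, and is simply connected. The pair $(X_c,X_c\cap H)$ is $(n-2)$-connected, by the Lefschetz theorem for quasi-projective local complete intersections \cite[II.1.2]{GM}. Thus $X_c$ is simply connected.
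\end{proof}

\begin{example}
Let $f_s=x^2y+(1+sx)(x+z^2+w^3)$ on $\Cc^4$. The degree drops from $4$ to $3$ at $s=0$, and there are no critical points. The fibre $X_t(s)$ is the union of $\{x\neq0\}\cong\Cc^*\times\Cc^2$ and of the reduced divisor $\{x=0\}\cong\Gamma_t\times\Cc$, where $\Gamma_t=\{z^2+w^3=t\}$. So it is simply connected, and the exact sequence of cohomology with compact supports gives $H_2=0$. Its Euler characteristic is $-1$ for $t\neq0$ and $1$ for $t=0$. By \eqref{eq:nu} and Lemma \ref{l:atyp} below, $\B(s)=\{0\}$, and Theorem \ref{th:main} applies. No polynomial automorphism of $\Cc^4$ maps $X_0(0)$ onto $X_0(1)$, see \cite{DMP}.
\end{example}

\begin{example}\label{e:sharp}
Let $f_s=x+x^2yk_s$ on $\Cc^4$, where $k_s=z(z+sw)$. The degree is $5$ and there are no critical points. Setting $u=xy$ identifies $X_1(s)$ with the complement in $\Cc^3$ of the smooth surface $1+uk_s=0$. This surface is $(\Cc^*)^2$ for $s\neq0$ and $\Cc^*\times\Cc$ for $s=0$. Since $f_s(ax,a^{-1}y,z,w)=af_s(x,y,z,w)$ and $X_0(s)$ is disconnected, we have $\B(s)=\{0\}$ and $\chi(G(s))=1$ for all $s$. But $H_2(G(s))$ has rank $2$ for $s\ne0$ and rank $1$ for $s=0$, so $f_0$ and $f_1$ are not topologically equivalent.
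\end{example}

\section{Rigidity of critical points}\label{sec:rigid}

In this section $n\ge2$ is arbitrary. The key statement concerns a single polynomial.

\begin{proposition}\label{p:max}
Let $\Sing f$ be finite. Let $D$ be a closed disk and $c$ an interior point, with $D\cap\B\subset\{c\}$. Suppose that $H_m(X_t\cap\mathring B_R)\to H_m(X_t)$ is onto for every $t\in\partial D$. Then all the critical points of $f$ on $X_c$ lie in $B_R$.
\end{proposition}

\begin{proof}
Suppose that $q\in X_c\setminus B_R$ is critical. Take a Milnor ball $B'$ at $q$, disjoint from $B_R$, and a Milnor fibre $F=X_{t_1}\cap\mathring B'$. Choose an eigenvector $\gamma\in H_m(F;\Cc)$ of the local monodromy. Its eigenvalue is a root of unity, by the monodromy theorem. The image of $\gamma$ in $H_m(X_{t_1};\Cc)$ extends to a multivalued flat section $\gamma(t)$ over $D\setminus\{c\}$, whose branches differ by roots of unity. For a polynomial $m$-form $\omega$ on $\Cc^n$, the period
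\[
P_\omega(t)=\int_{\gamma(t)}\omega
\]
is a multivalued holomorphic function. So $|P_\omega|$ is single-valued and subharmonic.

By a theorem of Malgrange \cite[\S4]{Ma} (see also \cite[Ch.~10]{AGV}), the integral of a holomorphic $m$-form over a cycle vanishing at an isolated critical point tends to $0$ when $t\to c$ in a sector. Hence $|P_\omega|$ is bounded near $c$, and the maximum principle gives $|P_\omega(t_1)|\le\max_{\partial D}|P_\omega|$.

For $t\in\partial D$, the class $\gamma(t)$ is represented by a smooth cycle in $\mathring B_R$. Moving this cycle into the nearby fibres gives representatives in $\mathring B_R$ of bounded mass. Since $\partial D$ is compact, there is a constant $C$, independent of $\omega$, such that
\begin{equation}\label{eq:max}
\Big|\int_\gamma\omega\Big|\le C\,\sup_{B_R}\|\omega\| .
\end{equation}

As $F$ is Stein, its cohomology is computed by holomorphic forms, so some holomorphic $m$-form on $F$ has non-zero integral over $\gamma$. Extend this form to $\mathring B'$ by Cartan's Theorem B and truncate its Taylor series. We get a polynomial form $\omega_0$ with $\int_\gamma\omega_0\ne0$.

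The linear function $\ell(x)=\sum x_i\bar q_i$ maps $B_R$ and $B'$ onto disjoint closed disks. By Runge's theorem, there are polynomials $p_k$ in one variable such that $p_k\circ\ell$ tends uniformly to $0$ on $B_R$ and to $1$ on $B'$. The forms $(p_k\circ\ell)\,\omega_0$ contradict \eqref{eq:max}.
\end{proof}

\begin{proposition}\label{p:rigid}
Let $(f_s)$ be a continuous family with finite critical sets, such that $\B(s)$ is a braid. Suppose that for every $\sigma$, every constant $c\notin\B(\sigma)$ and every $R$ large for $X_c(\sigma)$, the inclusion \eqref{eq:incl} is onto on $H_m$ for $s$ near $\sigma$. Then $\Sing f_s$ is a braid, and the Milnor number is constant along each strand.
\end{proposition}

\begin{proof}
Fix $\sigma$ and disjoint closed disks $D_i$ centred at the points of $\B(\sigma)$. Let $t_0\in\partial D_i$ and let $R_0$ be large for $X_{t_0}(\sigma)$. There is a disk $A$ around $t_0$ such that, for $s$ near $\sigma$, it avoids $\B(s)$ and all the fibres $X_t(s)$, $t\in A$, are transversal to $S_{R_0}$. For fixed $s$, the maps
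\[
H_m\big(X_t(s)\cap B_{R_0}\big)\to H_m\big(X_t(s)\big)
\]
form a morphism of local systems on $A$. It is onto at $t_0$, hence everywhere. Finitely many such disks $A$ cover the circles $\partial D_i$. So there is one radius $R$ for which Proposition \ref{p:max} applies to all $D_i$ and to all $f_s$ with $s$ near $\sigma$. By Remark \ref{r:crit} we get $\Sing f_s\subset B_R$.

Consequently every critical point of $f_s$ is close to a critical point $q$ of $f_\sigma$. The Milnor numbers of the points close to $q$ add up to that of $q$. These points lie on one fibre, because $\B(s)$ is a braid. By the non-splitting principle \cite{La}, \cite{Le}, there is exactly one of them. Indeed the monodromy at $q$ is the direct sum of their local monodromies, and every local monodromy has trace $(-1)^n$ by A'Campo's theorem \cite{AC}.
\end{proof}

\section{Triviality of submersions, one value at a time}\label{sec:subm}

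This section belongs to differential topology. Lemma \ref{l:core} is an engulfing argument in the manner of Kirby and Siebenmann \cite[Essay II]{KS}; related criteria are due to Meigniez \cite{Me}. The idea of making a vector field complete by means of disjoint walls, used in Lemma \ref{l:walls}, is taken from del Hoyo \cite{dH}.

Let $p:Y\to J$ be a smooth submersion whose fibres $Y_s$ have no boundary. A \defi{tube} over $A\subset J$ is the image of a smooth embedding $N\times A\to Y$ over $A$, where $N$ is a compact manifold with boundary, of the same dimension as the fibres. Its \defi{wall} is the image of $\partial N\times A$ and its \defi{interior} is the image of $\mathring N\times A$. Every compact codimension $0$ submanifold of $Y_s$ extends to a tube over a neighbourhood of $s$, by flowing along lifts of the coordinate vector fields. A \defi{core} of a manifold $Z$ is a compact codimension $0$ submanifold $N$ such that $Z\setminus\mathring N$ is diffeomorphic to $\partial N\times[0,\infty)$.

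We use the following covering property twice.

\smallskip
\noindent
$(*)$ \emph{Let $\VV_0,\dots,\VV_k$ be open covers of a compact set $Q\subset\Rr^k$. Then $Q=Q_0\cup\dots\cup Q_k$, where $Q_i$ is a finite union of disjoint compact pieces, each contained in a member of $\VV_i$.}

\smallskip
\noindent
To see this, triangulate $\Rr^k$ finely. The pieces of $Q_i$ are the traces on $Q$ of the closed stars, in the second barycentric subdivision, of the barycentres of the $i$-simplices.

\begin{lemma}\label{l:core}
Let $J\subset\Rr^k$ be a compact cube. Suppose that there is a tube $T$ over $J$ which meets each $Y_s$ in a core. Then $p$ is a trivial smooth bundle.
\end{lemma}

\begin{proof}
We claim that every compact set $K_0\subset Y$ lies in the interior of a tube over $J$. Push $T$ outwards by a vertical vector field with compact support. This gives tubes $T=T_0,T_1,\dots,T_{k+1}$, each in the interior of the next, which all meet the fibres in cores.

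We define covers $\VV_i$ of $J$ and compact sets $K_{i+1}$ by induction on $i=0,\dots,k$. Let $s\in J$. Since $T_i\cap Y_s$ is a core, there is a vector field on $Y_s$, with compact support disjoint from $T_i$, whose time-one map sends $K_i\cap Y_s$ into $\mathring T_{i+1}$. Extend it to a vertical field with compact support in $Y\setminus T_i$. As $K_i$ is compact, the extension has the same property over a neighbourhood of $s$. Let $\VV_i$ be a finite cover by such neighbourhoods. Let $K_{i+1}$ be the union of $K_i$ and of the supports of the corresponding fields.

Now apply $(*)$. For each $i$, combine the fields attached to the pieces of $Q_i$, using cut-off functions on $J$ with disjoint supports. We obtain a vertical field supported in $K_{i+1}\setminus T_i$, whose time-one map $h_i$ sends $K_i\cap p^{-1}(Q_i)$ into $\mathring T_{i+1}$.

Let $x\in K_0$, with $p(x)\in Q_i$. The point $h_{i-1}\circ\dots\circ h_0(x)$ lies in $K_i$. So $h_i$ sends it into $\mathring T_{i+1}$, where it is fixed by all $h_j$ with $j>i$. Therefore the tube $(h_k\circ\dots\circ h_0)^{-1}(T_{k+1})$ contains $K_0$ in its interior, as claimed.

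Thus $Y$ is exhausted by tubes over $J$, each in the interior of the next. Lift the coordinate vector fields of $J$ to fields tangent to all the walls. Their trajectories stay in compact sets, so their flows trivialise $p$.
\end{proof}

In the next lemma the map $(g,p)$ need not be a fibration, and the topology of its fibres may change with $t$.

\begin{lemma}\label{l:walls}
Let $J$ be a compact interval, let $\sigma\in J$ and let $(g,p):M\to\Cc\times J$ be a smooth submersion. Suppose that $p:g^{-1}(t)\to J$ is a trivial smooth bundle for each $t\in\Cc$. Then there is a smooth family of diffeomorphisms $\Theta_s:p^{-1}(\sigma)\to p^{-1}(s)$, $s\in J$, with $\Theta_\sigma=\id$ and $g\circ\Theta_s=g$.
\end{lemma}

\begin{proof}
Let $K\subset M$ be compact and $t\in\Cc$. By hypothesis, $K\cap g^{-1}(t)$ lies in the interior of a tube over $\{t\}\times J$. Flowing along lifts of the two coordinate fields of $\Cc$, we extend it to a tube over $A\times J$, where $A$ is a closed disk centred at $t$. If $A$ is small, the interior of this tube contains $K\cap g^{-1}(A)$.

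We construct an exhaustion of $M$ by compact sets $K_i$, each in the interior of the next. Given $K_i$, cover $\Delta_i=\{|t|\le i\}$ by the interiors of finitely many disks $A$ as above, for $K=K_i$. Call this cover $\VV_i$, and choose $K_{i+1}$ to contain the corresponding tubes.

For each $j\ge1$, apply $(*)$ to $\Delta_j$ and to the covers $\VV_{3j},\VV_{3j+1},\VV_{3j+2}$. This gives $\Delta_j=Q_{3j}\cup Q_{3j+1}\cup Q_{3j+2}$. Over each piece of $Q_i$, keep the restriction of one tube of $\VV_i$ whose disk contains that piece. The walls kept over $Q_i$ lie in $K_{i+1}\setminus K_i$ and over disjoint pieces. Hence all the walls kept form a locally finite family of pairwise disjoint compact sets. A partition of unity then gives a lift $\xi$ of $(0,\partial/\partial s)$ which is tangent to each of them.

Let $x\in M$. For large $j$ we have $x\in K_{3j}$ and $g(x)\in\Delta_j$, so $x$ lies in the interior of one of the tubes kept. The trajectory of $\xi$ through $x$ stays in a level of $g$ and cannot cross the wall of this tube. It therefore stays in a compact set and is defined over all of $J$. The flow of $\xi$ is the required family.
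\end{proof}

\section{The homotopy criterion}\label{sec:homot}

\subsection{Collars}
The restriction $n\ne3$ enters only through the following two lemmas. The first adapts the argument of \cite{LR} to singular hypersurfaces with arbitrary fundamental group.

\begin{lemma}\label{l:collar}
Let $n\neq3$, let $X$ and $R$ be as in Lemma \ref{l:morse}, and set $X'=X\cap B_R$. Suppose that $X'\subset X$ is a homotopy equivalence or, if $n=2$, a homology equivalence. Then $X\setminus\mathring B_R$ is diffeomorphic to $\partial X'\times[0,\infty)$.
\end{lemma}

\begin{proof}
Let $R'>R$ be large for $X$. Set $X''=X\cap B_{R'}$, $W=X''\setminus\mathring B_R$, $L'=\partial X'$ and $L''=\partial X''$. Then $X\setminus\mathring B_R$ is diffeomorphic to $W\setminus L''$, and $H_*(W,L')=0$ by excision. If $n=2$, each component of the oriented surface $W$ contains exactly one circle of $L'$ and has the homology of a circle. So it is an annulus, and we are done.

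Let $m\ge3$. We claim that the inclusions $L''\subset W$, $L'\subset X'$ and $L''\subset X''$ are bijective on $\pi_0$ and $\pi_1$. By Morse theory, $W$ is obtained from $L''$ by attaching cells of dimension at least $m$, which settles the first one. For the second, consider
\[
\rho(x)=\|x\|^2+\delta\sum_{q\in\Sing X}\theta_q(x)\log\|x-q\|,
\]
where $\theta_q$ is a cut-off function with small support, equal to $1$ near $q$. For small $\delta>0$, this is a proper strictly plurisubharmonic function $X'\setminus\Sing X\to(-\infty,R^2]$, with top level $L'$. A Morse perturbation of $-\rho$ builds $X'\setminus\Sing X$ from $L'$ with cells of dimension at least $m$. Putting back the singular points changes neither $\pi_0$ nor $\pi_1$, since their links are simply connected \cite{Mi}. The third inclusion is treated in the same way.

It follows that $W\subset X''$, and then $L'\subset W$, are bijective on $\pi_0$ and $\pi_1$. We may work in one component and pass to universal covers. Excision gives $H_*(\tilde W,\tilde L')=H_*(\tilde X'',\tilde X')=0$. So $L'\subset W$ is a homotopy equivalence, and by duality so is $L''\subset W$. Finally, for any smooth h-cobordism $(W;L',L'')$ of dimension at least $6$, whatever its Whitehead torsion, $W\setminus L''$ is diffeomorphic to $L'\times[0,\infty)$ \cite{St}.
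\end{proof}

\begin{lemma}[L\^e--Ramanujam]\label{l:LR}
Let $n\ne3$. Let $q(s)$ be a continuously varying isolated critical point of $f_s$ with constant Milnor number, and let $c(s)=f_s(q(s))$. Let $B_\epsilon(q(\sigma))$ be a Milnor ball for $f_\sigma$. Then, for $s$ near $\sigma$, the manifold $X_{c(s)}(s)\cap B_\epsilon(q(s))\setminus\{q(s)\}$ is diffeomorphic to the product of its boundary by $[0,\infty)$.
\end{lemma}

\begin{proof}
This is shown in the proof of the main theorem of \cite{LR}. We recall the argument, which needs only continuity in $s$. The point $q(s)$ is the only critical point in $B_\epsilon(q(s))$. Let $\epsilon'<\epsilon$ be a Milnor radius for $f_s$ and let $t\ne c(s)$ be close to $c(s)$. The intersections of $X_t(s)$ with $B_{\epsilon'}(q(s))$ and $B_\epsilon(q(s))$ are diffeomorphic to the Milnor fibres of $f_s$ and $f_\sigma$. They are wedges of the same number of $m$-spheres, so the inclusion is a homology equivalence by the proof of Lemma \ref{l:morse}. The region between them is a union of annuli if $n=2$, and a simply connected h-cobordism if $n\ge4$. In both cases it is a product. By Ehresmann's theorem the corresponding region of $X_{c(s)}(s)$ is a product too, and the conical structure inside $B_{\epsilon'}(q(s))$ finishes the proof.
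\end{proof}

\subsection{Smoothing the parameter}
Suppose that the family is homotopically stable. By Proposition \ref{p:rigid}, $\Sing f_s=\{q_j(s)\}$ is a braid with constant Milnor numbers. Trivialisations over adjacent intervals can be composed, so it is enough to trivialise the family over a small compact interval $J$, neighbourhood of a given $s_0$.

Write $\B(s)=\{c_i(s)\}$. Take cut-off functions $\theta_i$ on $\Cc$ with disjoint compact supports, with $\theta_i=1$ near $c_i(s_0)$, and set
\[
\Psi_s(t)=t+\sum_i\theta_i(t)\big(c_i(s)-c_i(s_0)\big).
\]
For small $J$, this is a diffeomorphism sending $\B(s_0)$ to $\B(s)$. Let
\[
M=\{(x,s)\in\Cc^n\times J\mid x\notin\Sing f_s\},\qquad g_s=\Psi_s^{-1}\circ f_s .
\]
On $M$, the function $g(x,s)=g_s(x)$ is submersive in $x$, and it is continuous together with its $x$-derivatives. We first make it smooth in $s$ by a change of coordinates.

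Let $\Lambda(x,s)$ be the right inverse of $d_xg_s$ whose image is orthogonal to the kernel. By the implicit function theorem, the equation $g_s(x+\Lambda a)=g_s(x)+e$ has a unique small solution $a(x,s,e)$ on a neighbourhood of $M\times\{0\}$, and $a(x,s,0)=0$. By convolution and a partition of unity, choose a $C^\infty$ function $\tilde g$ on $M$ such that $e=\tilde g-g$ and $d_xe$ are small in the fine topology. Set
\[
h_s(x)=x+\Lambda(x,s)\,a\big(x,s,e(x,s)\big),
\]
so that $g_s\circ h_s=\tilde g_s$. If the approximation is close enough, then $\|d_xh_s-\id\|\le\frac12$ and $\|h_s(x)-x\|\le\frac12\,\mathrm{dist}(x,\Sing f_s)$. The map $h_s-\id$, extended by zero on $\Sing f_s$, is then $\frac12$-Lipschitz. Hence $h_s$ is a continuous family of homeomorphisms of $\Cc^n$ fixing $\Sing f_s$. Outside $\Sing f_s$ they are diffeomorphisms, and their differentials depend continuously on $s$. The map $(\tilde g,s):M\to\Cc\times J$ is a smooth submersion.

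\subsection{Stability implies triviality}\label{ss:suff}
Fix $t\in\Cc$. We show that $Y=\tilde g^{-1}(t)\to J$ is trivial near any $\sigma\in J$. The function $c(s)=\Psi_s(t)$ is as in Definition \ref{d:stable}, and $h_s$ maps $Y_s$ diffeomorphically onto $X_{c(s)}(s)\setminus\Sing f_s$. Take $R$ large for $X_{c(\sigma)}(\sigma)$ and $\epsilon$ small, and set
\begin{equation}\label{eq:core}
N_s=X_{c(s)}(s)\cap B_R\setminus\bigcup_j\mathring B_\epsilon(q_j(s)).
\end{equation}
For $s$ near $\sigma$, the fibre $X_{c(s)}(s)$ is transversal to $S_R$, and its singular points lie in $\mathring B_R$ because $\Sing f_s$ is a braid. By Lemmas \ref{l:collar} and \ref{l:LR}, $h_s^{-1}(N_s)$ is a core of $Y_s$.

Choose a product neighbourhood of $h_\sigma^{-1}(N_\sigma)$ in $Y$, and let $T$ be the constant tube through $h_\sigma^{-1}(N_\sigma)$. For $s$ near $\sigma$, the set $h_s^{-1}(N_s)$ lies in this neighbourhood. It is defined there by inequalities whose functions converge in the $C^1$ sense, as $s\to\sigma$, to regular defining functions of $h_\sigma^{-1}(N_\sigma)$. So it is ambient isotopic to $T\cap Y_s$, which is therefore a core. By Lemma \ref{l:core}, $Y\to J$ is trivial near $\sigma$. Being locally trivial over an interval, it is trivial.

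Lemma \ref{l:walls}, applied to $\tilde g$ with base point $s_0$, now provides diffeomorphisms $\Theta_s$. The diffeomorphisms
\[
\Phi_s=h_s\circ\Theta_s\circ h_{s_0}^{-1}:\Cc^n\setminus\Sing f_{s_0}\longrightarrow\Cc^n\setminus\Sing f_s
\]
satisfy $f_s\circ\Phi_s=\Psi_s\circ f_{s_0}$. Together they form a homeomorphism from $(\Cc^n\setminus\Sing f_{s_0})\times J$ onto $M$. Both spaces have one end at infinity and one end for each $j$. Since $\Phi_{s_0}=\id$, the homeomorphism matches the ends with the same label. As it also preserves $s$, the rule $\Phi_s(q_j(s_0))=q_j(s)$ extends it to a homeomorphism of $\Cc^n\times J$. This proves topological triviality, with the smoothness stated in Theorem \ref{th:main}.

\subsection{Triviality implies stability}
If the family is trivial, then $\B(s)=\Psi_s(\B(0))$ is a braid. Let $\sigma$, $c(s)$ and $R$ be as in Definition \ref{d:stable}, and set $Z_s=X_{c(s)}(s)$. The value $\Psi_s^{-1}(c(s))$ is either constant or always typical for $f_0$. So near $\sigma$ there is a continuous family of homeomorphisms $\phi_s:Z_\sigma\to Z_s$ with $\phi_\sigma=\id$. Choose radii $R_1<R_2<R<R_3$, all large for $Z_\sigma$. For $s$ near $\sigma$,
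\[
Z_s\cap B_{R_1}\subset\phi_s(Z_\sigma\cap B_{R_2})\subset Z_s\cap B_R\subset\phi_s(Z_\sigma\cap B_{R_3}).
\]
By transversality to the intermediate spheres, the composite of any two consecutive inclusions is a homotopy equivalence. Hence each inclusion is one. The last set is a deformation retract of $Z_s$, so \eqref{eq:incl} is a homotopy equivalence. Theorem \ref{th:homot} is proved. \qed

\section{Proof of the main theorem}\label{sec:proof}

The numerical conditions are clearly necessary. We assume that they hold and prove that the family is homotopically stable.

\subsection{Atypical values carry vanishing cycles}

\begin{lemma}\label{l:atyp}
Let $f$ be of isolated type and $n\neq3$. If $c\in\B$, then $\nu_c>0$.
\end{lemma}

\begin{proof}
Suppose that $\nu_c=0$. Let $D$ be a small open disk centred at $c$, let $Y=f^{-1}(D)$ and $t\in D\setminus\{c\}$. By \eqref{eq:van}, $X_t\subset Y$ is a homology equivalence. By Remark \ref{r:crit}, $f$ has no critical point on $X_c$. Let $R$ be large for $X_c$, and shrink $D$ so that $Y\cap B_R\to D$ is a trivial smooth bundle. A prime will denote intersection with $\mathring B_R$, and a star will denote removal of $X_c$.

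The inclusion $X_c'\subset X_c$ is a homotopy equivalence. By the Thom isomorphism, $H_*(Y',Y'^*)\to H_*(Y,Y^*)$ is bijective. Equivalently, $H_*(Y^*,Y'^*)\to H_*(Y,Y')$ is bijective. By the five lemma, so is $H_*(X_t,X_t')\to H_*(Y,Y')$. Therefore the map $\iota$ is bijective, in all degrees, in the Wang sequence
\[
\cdots\to H_j(X_t,X_t')\xrightarrow{\ \kappa-\id\ }H_j(X_t,X_t')\xrightarrow{\ \iota\ }H_j(Y^*,Y'^*)\to\cdots,
\]
where $\kappa$ is the monodromy. So $\kappa-\id$ is both zero and injective, and $H_*(X_t,X_t')=0$.

If $n\ge4$, then $X_t$ and $X_t'\simeq X_c$ are simply connected, so the inclusion is a homotopy equivalence. In all cases Lemma \ref{l:collar} shows that $X_t\cap B_R$ is a core of $X_t$, for every $t\in D$. By Lemma \ref{l:core}, $f$ is trivial over a small square centred at $c$, and $c\notin\B$.
\end{proof}

\subsection{General fibres}\label{ss:gen}
From now on $\sigma$ is fixed. Let $t_0\notin\B(\sigma)$ and let $R$ be large for $X_{t_0}(\sigma)$. For $t$ in a small open disk $A$ around $t_0$ and $s$ near $\sigma$, the manifolds $X_t(s)\cap B_R$ form a trivial bundle. Its fibre has the homotopy type of $G(\sigma)$. If moreover $t\notin\B(s)$, then
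\begin{equation}\label{eq:gen}
H_*\big(X_t(s)\cap B_R\big)\longrightarrow H_*\big(X_t(s)\big)\quad\text{is bijective.}
\end{equation}
Indeed both spaces have reduced homology only in degree $m$, where it is free of the same rank $b$, and Lemma \ref{l:morse} applies.

\subsection{The braid of atypical values}\label{ss:braid}
We compare different values of $s$ by means of specialisation maps. Let $O_s\subset\Cc^n$ be the slices of an open subset of $\Cc^n\times[0,1]$, with $O_\sigma$ semi-algebraic. Present $H_*(O_\sigma)$ by finitely many cycles and bounding chains. For $s$ near $\sigma$ they all lie in $O_s$, and this defines
\[
\spe:H_*(O_\sigma)\to H_*(O_s).
\]
Two presentations give the same map for $s$ close enough to $\sigma$. The same construction works for pairs. In any finite diagram, $\spe$ commutes with inclusions and connecting maps when $s$ is close enough to $\sigma$. For $A$ and $R$ as in \S\ref{ss:gen}, the sets $f_s^{-1}(A)\cap\mathring B_R$ form a trivial bundle, so $\spe$ is bijective for them.

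Let $c\in\B(\sigma)$ and let $D$ be an arbitrarily small open disk centred at $c$. Take $A\subset D\setminus\{c\}$ as above. By Lemma \ref{l:atyp}, some non-zero class $\gamma\in H_m(f_\sigma^{-1}(A)\cap\mathring B_R)$ vanishes in $f_\sigma^{-1}(D)$. For $s$ near $\sigma$, the class $\spe(\gamma)$ is non-zero and vanishes in $f_s^{-1}(D)$. If $D$ avoided $\B(s)$, then $f_s^{-1}(A)\cap\mathring B_R\subset f_s^{-1}(D)$ would be a homology equivalence by \eqref{eq:gen}, a contradiction.

Thus every point of $\B(\sigma)$ has a point of $\B(s)$ close to it. Since $\#\B(s)$ is constant, there is exactly one such point, and $\B(s)$ has no other points. So $\B(s)$ is a braid. By \eqref{eq:gen} and Proposition \ref{p:rigid}, $\Sing f_s$ is a braid with constant Milnor numbers.

\subsection{Around an atypical value}
Let $c(s)$ be a strand of $\B(s)$. Let $D$ be a small open disk centred at $c(\sigma)$, and let $E$ be the annulus obtained from $D$ by removing the closed disk of half the radius. We claim that $\spe$ is bijective for the pairs $(f_s^{-1}(D),f_s^{-1}(E))$.

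A small disk $A$ as in \S\ref{ss:gen} is now known to avoid $\B(s)$. By \eqref{eq:gen}, $\spe$ is bijective for $f_s^{-1}(A)$. It is then bijective for the preimage of any open angular sector of $E$, since such a sector contains a disk $A$ and $f_s$ is a trivial fibration over it. By the Mayer--Vietoris sequence, $\spe$ is bijective for $f_s^{-1}(E)$.

Take $A\subset E$. By \eqref{eq:van}, the group $V_{c(s)}$ of $f_s$ is the kernel of $H_m(f_s^{-1}(A))\to H_m(f_s^{-1}(D))$. So $\spe$ injects $V_{c(\sigma)}$ into $V_{c(s)}$. This holds for every strand, and the sum of the ranks is $b$ on both sides, so the ranks agree. The image of $V_{c(\sigma)}$ is a direct summand of the free group $H_m(f_s^{-1}(A))$, hence it is all of $V_{c(s)}$. By \eqref{eq:van} again, $\spe$ is bijective for $f_s^{-1}(D)$. The five lemma proves the claim.

\subsection{Atypical fibres}
Set $Z_s=X_{c(s)}(s)$, let $R$ be large for $Z_\sigma$ and let $U=\mathring B_R$. For $s$ near $\sigma$, the singular points of $Z_s$ lie in $U$, and there is a homeomorphism preserving boundaries:
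\begin{equation}\label{eq:homeo}
Z_s\cap B_R\cong Z_\sigma\cap B_R .
\end{equation}
Indeed the manifolds $N_s$ of \eqref{eq:core} form a trivial bundle, and the parts in the small balls are cones over their boundaries by Lemma \ref{l:LR}.

Consider the maps induced by inclusions:
\[
H_j\big(f_s^{-1}(D),f_s^{-1}(E)\big)\xrightarrow{\ \alpha_s\ }H_j(\Cc^n,\Cc^n\setminus Z_s)\xleftarrow{\ \beta_s\ }H_j(U,U\setminus Z_s).
\]
The map $\alpha_s$ is bijective, by excision and because $f_s$ is a fibration over $D\setminus\{c(s)\}$. By the claim above, $\spe$ is then bijective for the middle group. Alexander duality identifies $\beta_s$ with the map of cohomology with compact supports
\[
H_c^{2n-j}(Z_s\cap U)\longrightarrow H_c^{2n-j}(Z_s).
\]
For $s=\sigma$ this map is bijective, since $Z_\sigma\setminus U$ is a product with $[0,\infty)$. The relation $\beta_s\circ\spe=\spe\circ\beta_\sigma$ now shows that $\beta_s$ is onto. Its source and target are both isomorphic to $H_c^{2n-j}(Z_\sigma\cap U)$, the source by \eqref{eq:homeo}. A surjection between isomorphic finitely generated abelian groups is bijective. So $\beta_s$ is bijective for all $j$, and $H_c^*(Z_s\setminus U)=0$.

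The set $Z_s\setminus U$ is an oriented manifold with boundary $Z_s\cap S_R$. Lefschetz duality and excision give $H_*(Z_s,Z_s\cap B_R)=0$.

\subsection{Conclusion}
Together with \eqref{eq:gen}, this shows that all the inclusions \eqref{eq:incl} are homology equivalences. If $n=2$, they are homotopy equivalences by Lemma \ref{l:collar}. If $n\ge4$, the source has the homotopy type of a fibre of $f_\sigma$, by \S\ref{ss:gen} or by \eqref{eq:homeo}. So source and target are simply connected, and Whitehead's theorem applies. The family is homotopically stable, and \S\ref{ss:suff} yields Theorem \ref{th:main}. \qed

\subsection{Three variables}
We do not know whether Theorem \ref{th:main} holds for $n=3$. The local $\mu$-constant problem in this dimension is solved in the recent preprint \cite{OA}, but there is a further obstacle at infinity: Lemma \ref{l:collar} is false for $n=3$. Indeed the smooth contractible surfaces in $\Cc^3$ of \cite{tDP} are not simply connected at infinity \cite{Ra}, although their intersection with a small ball centred on them is a cell. What our method gives is the following statement, which covers the class of \cite{BT}.

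\begin{corollary}\label{c:three}
Let $(f_s)$ be a continuous family in three variables, of possibly varying degree, such that $\Sing f_s$ and $\Sigma(s)$ are finite. Suppose that $\chi(G(s))$ and $\#\B(s)$ are constant. Then $\B(s)$ and $\Sing f_s$ are braids, the local Milnor numbers are constant, and the family $f_s(x)+w^2$ on $\Cc^4$ is topologically trivial.
\end{corollary}

\begin{proof}
For such a polynomial $f$, the general fibre is a wedge of $2$-spheres, and $c\in\B$ if and only if $\chi(X_c)\ne\chi(G)$, see \cite{Pa}, \cite{ST}. By \eqref{eq:nu}, the conclusion of Lemma \ref{l:atyp} holds. So \S\ref{ss:gen} and \S\ref{ss:braid} apply and give the first assertions.

Let $g=f+w^2$. By the global Sebastiani--Thom theorem \cite{Ne}, $\B(g)\subset\B(f)$ and the general fibre of $g$ is homotopy equivalent to the suspension of $G$. Since $g^{-1}(t)$ is the double cover of $\Cc^3$ branched along $X_t$, we have $\chi(g^{-1}(t))=2-\chi(X_t)$. Hence $\B(g)=\B(f)$.

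The map $w:g^{-1}(t)\to\Cc$ is the pull-back of $f$ by $w\mapsto t-w^2$. Off a finite set of values it is a fibration with simply connected fibre $G$. As $g^{-1}(t)$ is normal, its fundamental group is generated by lifts of loops around these values. These lifts are null-homotopic, because every fibre of $f$ contains a regular point and so $w$ has local sections everywhere. Thus $g$ is of isolated type, and Theorem \ref{th:main} applies to $f_s+w^2$.
\end{proof}

\end{document}
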